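# On the sample size needed for data-based optimal stopping under stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal stopping with horizon $L$ when the distribution of the underlying process is unknown and the only data are the last $n$ values of the same path. The process is stationary, and no mixing condition is imposed. Let $\mathcal F$ be a class of candidate continuation value functions which is closed under shrinking towards a constant. We show that about $Ld/\varepsilon^2$ observations are necessary and sufficient to come within $\varepsilon$ of the optimal expected gain, where $d$ is a Littlestone-type dimension of $\mathcal F$ at a scale of order $\varepsilon$. The two bounds agree up to logarithmic factors and constant factors in the scale. For smooth continuation values we find the exact minimax rates. They are the rates of regression and classification with $n/L$ independent observations. The horizon enters only through this ratio, even when all continuation values are estimated simultaneously. The estimate replaces backward induction by a system of bets between candidate functions.

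## 1. Introduction

Let $(Z_t)_{t\in\mathbb Z}$ be a strictly stationary process with values in a standard Borel space. Write $Z_s^t=(Z_s,\dots,Z_t)$, and let $\mathcal G_j$ be the $\sigma$-algebra generated by $Z_{-\infty}^j$. Stopping at date $j\in\{0,\dots,L\}$, where $L\ge1$, yields the gain
$$g_j=g_j(Z_0^j)\in[0,1],$$
where the measurable functions $g_j$ are known. Dependence on finitely many earlier values is included, because $Z_t$ may be a window of another series. Someone who knows the distribution and the whole past can obtain
$$V^*=\sup_\tau \mathbf E g_\tau ,$$
the supremum being over all $(\mathcal G_j)$-stopping times with values in $\{0,\dots,L\}$. A *data-based rule* $\hat\tau$ does not use the distribution. It is given the record $Z_{-n}^{-1}$, sees $Z_0,Z_1,\dots$ as they arrive, and may randomize. Its *regret* is $V^*-\mathbf Eg_{\hat\tau}$.

Kohler and Walk [14] constructed a rule whose regret tends to zero for every real-valued stationary and ergodic process. Their theorem does not say how long the record has to be. That is the question treated here.

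Without some restriction there is no uniform answer (see Section 4). We use the assumption behind regression-based Monte Carlo methods: the continuation values are given, at least approximately, by an unknown member of a known class $\mathcal F$, evaluated at known features of the path. Two obstacles remain. The record may be so strongly dependent that its time averages are far from the corresponding expectations. Moreover, continuation values are defined by a recursion, and backward induction passes the error made at each date on to all earlier dates. We show that both obstacles can be overcome. Put
$$N=\lfloor n/(L+1)\rfloor+1 .$$

Theorem 3.1 determines the necessary length of the record in terms of a combinatorial dimension of $\mathcal F$. In particular, it gives a necessary and sufficient condition for a uniform guarantee. Theorem 3.2 treats $(p,C)$-smooth functions of $D$ features. Here the minimax regret is of order $N^{-p/(2p+D)}$, and the same rate is attained for the largest error in all continuation values along the path. The constants depend neither on $L$ nor on the dependence structure. We also obtain the exact rates under a margin condition.

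Regression-based methods go back to Tsitsiklis and Van Roy [20] and Longstaff and Schwartz [17]. Error bounds were proved by Egloff [7], Kohler [13], Belomestny [2] and Zanger [22], among others. They require independent simulated paths, and their constants depend on $L$. Christensen, Dexheimer and Strauch [5] obtained minimax rates from a single path of an ergodic scalar diffusion. For one-step prediction, Han, Jana and Wu [9] and Han, Jiang and Wu [10] showed that mixing is not needed in Markov, hidden Markov and renewal models. Dawid and Tewari [6] related learning from dependent data to online learning.

Several of our tools are known. Running a sequential procedure from all possible starting points and averaging is the device of [14], [9] and [10]. The weight update is that of Gaillard, Stoltz and van Erven [8], and its use under a margin condition follows Koolen, Grünwald and van Erven [15]. Choosing a forecast at which all bets cancel is the principle of defensive forecasting [21]. The covering argument comes from Littlestone [16], Ben-David, Pál and Shalev-Shwartz [3] and Rakhlin, Sridharan and Tewari [18].

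The main new idea is the estimate of the continuation values. A candidate function which considers the estimate too low has to support this claim with the gain of its own stopping rule, and it is paid by the candidates which consider the estimate too high. No estimated value is ever used as a regression target, so errors do not accumulate over the dates. Our results are statistical. The procedures use a very large number of candidates, and we do not claim that they are computationally efficient.

Section 2 describes the procedures, Section 3 states the main results with an application to American options, and Section 4 gives examples. The proofs are in Section 5, and two combinatorial lemmas are proved in the Appendix.

## 2. Construction of the estimates and of the stopping rule

The continuation values are defined by $q_L=0$ and
$$q_j=\mathbf E\{\max(g_{j+1},q_{j+1})\mid\mathcal G_j\}\qquad(j=L-1,\dots,0,-1).$$
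At each date $j<L$ we compute a known feature $\xi_j=\xi_j(Z_0^j)$ in a standard Borel space $\mathcal X$. If $g_j=0$ it is optimal to continue, and if $g_j=1$ it is optimal to stop. At such dates the feature may be left undefined, just as in [17] only paths in the money are used. Let $J\subseteq\{0,\dots,L-1\}$ be the random set of dates at which $\xi_j$ is defined. The event $\{j\in J\}$ is a known function of $Z_0^j$. A maximum over an empty set $J$ is zero.

Given adapted forecasts $u_i$ $(i\in J)$ and $\delta\ge0$, let $\tau_j(u,\delta)$ be the first date $i>j$ such that
$$i=L,\qquad\text{or}\quad i\notin J\text{ and }g_i=1,\qquad\text{or}\quad i\in J\text{ and }g_i\ge u_i-\delta .$$
Put $\tau^*=\tau_{-1}(q,0)$. The next two lemmas are forms of classical facts (cf. Chow, Robbins and Siegmund [4]).

**Lemma 2.1.** *Let $-1\le j<L$, and let $\tau$ be a possibly randomized stopping time with values in $\{j+1,\dots,L\}$. Then*
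$$q_j-\mathbf E\{g_\tau\mid\mathcal G_j\}=\mathbf E\{\ell_j(\tau)\mid\mathcal G_j\},\qquad \ell_j(\tau)=\sum_{i=j+1}^{\tau-1}(g_i-q_i)^++(q_\tau-g_\tau)^+ .$$
*In particular, $V^*=\mathbf Eq_{-1}=\mathbf Eg_{\tau^*}$.*

**Lemma 2.2.** *If $|u_i-q_i|\le\delta$ for all $i\in J$, then $\ell_j(\tau_j(u,\delta))\le2\delta$ for every $j$.*

**Advisors.** Cut time into blocks of length $L+1$, with block $b$ starting at time $b(L+1)$. Each block carries a shifted copy of the stopping problem. Blocks $-N+1,\dots,-1$ lie in the record, and block $0$ is the one that counts.

An *advisor* $a$ is started at the beginning of some block. From then on it issues a forecast $u_j^a\in[0,1]$ at each date $j\in J$ of each block, as a measurable function of the observations made since the start. We fix a countable set of advisors. Each has an accuracy parameter $\delta_a\in(0,1/2]$ and a prior weight $\pi_a>0$, where $\sum_a\pi_a=1$. At the end of a block we can compute the gains
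$$G_j^a=g_{\tau_j(u^a,\delta_a)}\qquad(-1\le j<L).$$

Both of our procedures give advisor $a$ the initial wealth $w_a=\pi_a$, and after each block they replace
$$w_a\quad\text{by}\quad w_a(1+\delta_ar_a).\tag{2.1}$$
They differ in the payoffs $r_a$, and they keep separate accounts.

**The estimates.** Let $\varphi(x)=\operatorname{sign}(x)\min\{1,(|x|-5)^+\}$. At the beginning of a block every advisor gets the budget $\beta_a=1$. At a date $j\in J$, the current estimate $\tilde q_j$ is the smallest $y\in[0,1]$ with
$$\sum_aw_a\delta_a\beta_a\,\varphi\Big(\frac{u_j^a-y}{\delta_a}\Big)=0.\tag{2.2}$$
Such a $y$ exists, because the sum is continuous in $y$, nonnegative at $0$ and nonpositive at $1$. Advisor $a$ then places the signed stake
$$s_j^a=\beta_a\,\varphi\big((u_j^a-\tilde q_j)/\delta_a\big),$$
and $\beta_a$ is reduced by $|s^a_j|$. Let $\bar G_j$ be the average of the $G_j^a$ with weights proportional to $w_a\delta_a(s_j^a)^+$. If no stake is positive, then by (2.2) all stakes vanish, and we put $\bar G_j=0$. The payoff for the block is
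$$r_a=\sum_{j\in J}\Big[(s_j^a)^+(G_j^a-\tilde q_j)+(s_j^a)^-(\tilde q_j-\bar G_j)\Big].\tag{2.3}$$

For each $k=0,\dots,N-1$, start this procedure in block $-k$ and run it into block $0$. The final estimate $\hat q_j$ is a median of the $N$ resulting values of $\tilde q_j$ in block $0$. It is a nonrandomized function of $Z_{-n}^j$.

**The stopping rule.** At the beginning of a block, let $\lambda_a$ be the probabilities proportional to $w_a\delta_a$. The payoff for the block is now
$$r_a=G_{-1}^a-\sum_{a'}\lambda_{a'}G_{-1}^{a'}.\tag{2.4}$$
Draw $k$ uniformly from $\{0,\dots,N-1\}$ and start this procedure in block $-k$. At the beginning of block $0$, draw an advisor $a$ with probabilities $\lambda_a$ and use $\hat\tau=\tau_{-1}(u^a,\delta_a)$.

Suppose for the following definition that the advisors are started in block $0$. We say that they *cover the process at level $(\delta,K)$* if there are adapted forecasts $u$ for the blocks $0,\dots,N-1$ such that, with probability one:

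1. $|u_j-q_j|\le\delta$ at all dates $j\in J$ of these blocks;
2. at all these dates, $u$ coincides with the forecasts of one advisor $a$ with $\delta_a=\delta$ and $\pi_a\ge e^{-K}$.

The advisor in 2 may depend on the whole path. Finally, define the margin function
$$\mu(t)=\mathbf P\{|q_j-g_j|\le t\text{ for some }j\in J\text{ with }j\le\tau^*\}.$$

**Proposition 2.1.** *If the process is stationary and the advisors cover it at level $(\delta,K)$, then*
$$\mathbf P\Big\{\max_{j\in J}|\hat q_j-q_j|>7\delta\Big\}\le\frac{2K}{\delta^2N},\qquad V^*-\mathbf Eg_{\hat\tau}\le8\delta\,\mu(2\delta)+\frac{2K}{\delta N}.$$

## 3. Main theoretical results

Let $\mathcal F$ be a nonempty class of functions $\mathcal X\to[0,1]$. For measurability we assume that it is indexed by a standard Borel parameter, with the function value jointly Borel in the parameter and the argument. Our model assumption is:

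**(M$_\delta$)** There is an $f\in\mathcal F$ such that, with probability one, $|q_j-f(\xi_j)|\le\delta$ for all $j\in J$.

The date may be part of the feature, so different dates can have different continuation value functions.

A *$\delta$-tree of depth $d$* assigns to each binary word $v$ of length less than $d$ a point $x_v\in\mathcal X$ and labels $y_v^0,y_v^1\in[0,1]$ with $|y_v^1-y_v^0|\ge4\delta$. It is *shattered* by $\mathcal F$ if for every $\sigma\in\{0,1\}^d$ there is an $f_\sigma\in\mathcal F$ with
$$|f_\sigma(x_v)-y_v^{\sigma_i}|\le\delta\qquad\text{for }v=\sigma_1^{i-1},\ i=1,\dots,d.$$
Let $d(\delta)$ be the supremum of the depths of shattered $\delta$-trees. This is a variant of the sequential fat-shattering dimension of [18], close to the gapped dimension of Jia, Polyanskiy and Rakhlin [11].

We call $\mathcal F$ *closed under halving* if $f\in\mathcal F$ implies $\frac12(f+\frac12)\in\mathcal F$. Every convex class containing the constant $1/2$ has this property.

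**Theorem 3.1.** *Let $n\ge0$, $L\ge1$ and $0<\delta\le1/12$.*

*(a) Suppose $d(\delta)<\infty$, and put $K=d(\delta)\ln(1+NL/\delta)$. The advisors can be chosen, independently of the distribution, so that for all gains and features and every stationary process satisfying* (M$_\delta$),
$$\mathbf P\Big\{\max_{j\in J}|\hat q_j-q_j|>42\delta\Big\}\le\frac{K}{18\,\delta^2N},\qquad V^*-\mathbf Eg_{\hat\tau}\le48\delta+\frac{K}{3\delta N}.$$

*(b) Suppose $\mathcal F$ is closed under halving, and put*
$$\theta=10^{-6}\min\Big\{1,\frac{d(\delta)}{\delta^2N\log_2(1/\delta)}\Big\}.$$
*There are gains, features and a finite family of stationary ergodic finite-state Markov chains, all satisfying* (M$_0$), *with the following properties. Every data-based estimate has*
$$\mathbf P\Big\{\max_{j\in J}|\hat q_j-q_j|\ge\delta/2\Big\}\ge\theta/4$$
*for one of these chains. Every data-based rule has regret at least $\theta\delta/8$ for one of them.*

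Let $n(\varepsilon)$ be the smallest $n$ such that, for any gains and features, some data-based rule has regret at most $\varepsilon$ for all stationary processes satisfying (M$_0$).

**Corollary 3.1.** *Let $\mathcal F$ be closed under halving. Then $n(\varepsilon)<\infty$ for all $\varepsilon>0$ if and only if $d(\delta)<\infty$ for all $\delta>0$. There are absolute constants $c,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, $\delta_1=10^7\varepsilon$ and $\delta_2=\varepsilon/96$,*
$$(L+1)\Big(\frac{d(\delta_1)}{\delta_1^2\log_2(1/\delta_1)}-1\Big)\le n(\varepsilon)\le c\,L\,\frac{d(\delta_2)}{\varepsilon^2}\,\ln\frac{L\,(1+d(\delta_2))}{\varepsilon}.$$

For smooth functions the logarithms disappear. Let $\mathcal X=[0,1]^D$. Write $p=k+\kappa$ with $k\in\mathbb N_0$ and $0<\kappa\le1$. A function $f:\mathcal X\to[0,1]$ is *$(p,C)$-smooth* if its partial derivatives of order $k$ exist and are Hölder continuous with exponent $\kappa$ and constant $C$.

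**Theorem 3.2.** *There is one set of advisors for which the following statements hold for all rational $p,C>0$ and all $n$ and $L$.*

*(a) Let the process be stationary and satisfy* (M$_0$) *with a $(p,C)$-smooth $f$. Then*
$$\mathbf P\Big\{\max_{j\in J}|\hat q_j-q_j|>t\Big\}\le c\min\Big\{1,\frac{1}{N\,t^{2+D/p}}\Big\}\qquad(0<t\le1),\tag{3.1}$$
$$\mathbf E\max_{j\in J}|\hat q_j-q_j|^2\le c\,N^{-2p/(2p+D)}.\tag{3.2}$$
*If, in addition, $\mu(t)\le c_0t^\alpha$ for all $t>0$, where $c_0>0$ and $\alpha\ge0$, then*
$$V^*-\mathbf Eg_{\hat\tau}\le c\,N^{-p(1+\alpha)/((2+\alpha)p+D)}.\tag{3.3}$$
*The constant $c$ depends only on $D,p,C,c_0$ and $\alpha$.*

*(b) Each of these bounds is minimax optimal up to a factor which does not depend on $n$, $L$ or $t$. For (3.1) this holds for $t\le t_0(D,p,C)$.*

*(c) For fixed $L$ and fixed gains, the regret of $\hat\tau$ tends to zero as $n\to\infty$ for every stationary process, whether or not it satisfies* (M$_0$).

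With $\alpha=0$ and $c_0=1$ the margin condition is void. The rate (3.2) is the rate of Stone [19] for regression with $N$ independent observations. The rate (3.3) is the rate of Audibert and Tsybakov [1] for classification under their mild density assumption. Part (c) shows that the rule retains the universal consistency established in [14].

As an application, consider an American option with exercise dates $0,\dots,L$. Let the asset price be $X_j=x_0R_1\cdots R_j$, and let the discounted payoff be $g_j=e^{-rj}h(X_j)$, where $r\ge0$ and $0\le h\le1$. Let $Z_t$ consist of the return $R_t$, finitely many earlier returns and any side information. The features may include the remaining lifetime, the moneyness and a measure of recent volatility. As in [14], $V^*$ is the holder's best expected payoff and not an arbitrage-free price.

**Corollary 3.2.** *Suppose that $(Z_t)$ is stationary and that, whenever the option is in the money, its continuation value is a $(p,C)$-smooth function of $D$ features in $[0,1]$. Then there is a data-based exercise rule with regret at most $cN^{-p/(2p+D)}$, where $c$ depends only on $D$, $p$ and $C$.*

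Thus the guarantee depends on how many lifetimes of the option fit into the record. It does not depend on how many exercise dates a lifetime contains.

## 4. Application to particular classes

**Finitely many basis functions.** Let $\phi$ map $\mathcal X$ into the unit ball of $\mathbb R^D$, and suppose that $|q_j-\langle\vartheta,\phi(\xi_j)\rangle|\le\eta$ on $J$ for some $\|\vartheta\|\le R$. For $2\eta\le\delta\le1/2$, use as advisors the linear functions given by a $\delta/2$-net of this parameter ball, truncated to $[0,1]$. With equal prior weights, Proposition 2.1 gives
$$V^*-\mathbf Eg_{\hat\tau}\le8\delta+\frac{2D\ln(1+4R/\delta)}{\delta N}.$$
The approximation error $\eta$ is multiplied by an absolute constant, whatever the number of dates.

**Monotone functions.** Let $\mathcal F$ be the class of nondecreasing right-continuous functions $[0,1]\to[0,1]$. It is closed under halving. The indicators $1_{[z,1]}$ shatter bisection trees of every depth with labels $0$ and $1$, so $d(\delta)=\infty$ for $\delta\le1/4$. By Theorem 3.1(b), no length of the record gives a uniform guarantee, even for finite-state Markov chains. With independent data, monotone regression functions can be estimated at a distribution-free rate. So dependence does change which classes can be learned, although for smooth classes it does not change the rates.

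**Simulated paths.** The upper bounds use only that the sequence of blocks is stationary. They therefore apply when the record consists of $N-1$ independent simulated paths. Even in that setting, we are not aware of an earlier bound like (3.2) with a constant free of $L$.

## 5. Proofs

### 5.1. Preliminaries

*Proof of Lemma 2.1.* Put $V_i=\max(g_i,q_i)$. The variables $V_i-q_{i-1}$ are martingale differences, also after independent randomization is adjoined to the filtration. Hence
$$\sum_{i=j+1}^\tau(V_i-q_{i-1})=V_\tau-q_j+\sum_{i=j+1}^{\tau-1}(V_i-q_i)=g_\tau-q_j+\ell_j(\tau)$$
has conditional mean zero given $\mathcal G_j$. The last assertion follows from $\ell_{-1}\ge0$ and $\ell_{-1}(\tau^*)=0$. $\square$

*Proof of Lemma 2.2.* If the rule continues at $i$, then either $g_i=0$ or $g_i<u_i-\delta\le q_i$. So the sum in $\ell_j$ vanishes. If it stops at $i$, then $i=L$, or $g_i=1$, or $g_i\ge u_i-\delta\ge q_i-2\delta$. $\square$

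In both procedures we have
$$|r_a|\le1,\qquad\sum_aw_a\delta_ar_a=0.$$
For (2.4) this is immediate. For (2.3), the first relation holds because $\sum_j|s_j^a|\le1$. The second holds date by date, because (2.2) gives $\sum_aw_a\delta_a(s_j^a)^+=\sum_aw_a\delta_a(s_j^a)^-$.

Consequently all wealths stay positive and sum to one. Write $\operatorname{Av}$ for the arithmetic mean over the blocks $0,\dots,N-1$ of a run started in block $0$. Since $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, (2.1) implies that on every path and for every advisor,
$$\delta_a\operatorname{Av}r_a-\delta_a^2\operatorname{Av}r_a^2\le\frac{\ln(1/\pi_a)}{N}.\tag{5.1}$$

We need three further lemmas. The first two are proved in the Appendix.

**Lemma 5.1.** *Let $\delta\le1/12$ and $d(\delta)<\infty$. There is a set of at most $(1+NL/\delta)^{d(\delta)}$ advisors with the following property. For every $f\in\mathcal F$ there are adapted forecasts $u$ for the blocks $0,\dots,N-1$ which satisfy $|u_j-f(\xi_j)|\le5\delta$ on $J$ and coincide, on each path, with the forecasts of one of these advisors.*

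A *subtree* of depth $1$ of a binary tree is a single node. A subtree of depth $k+1$ consists of a node together with two subtrees of depth $k$, one lying in the branch of each child. Subtrees of shattered trees are shattered.

**Lemma 5.2** (cf. Jung, Kim and Tewari [12]). *If the nodes of a complete binary tree with $d$ levels are coloured with $m$ colours, then there is a monochromatic subtree of depth $\lceil d/m\rceil$.*

All lower bounds come from the following lemma, which is proved in Section 5.5.

**Lemma 5.3.** *Let $d\ge1$ and $0<\gamma\le1/4$. Suppose that there are $x_v\in\mathcal X$ and $h_v\in[1/4,3/4]$, indexed by the binary words of length less than $d$, and functions $f_\sigma\in\mathcal F$, $\sigma\in\{0,1\}^d$, with*
$$\gamma\le(2\sigma_i-1)\big(f_\sigma(x_v)-h_v\big)\le5\gamma\qquad(v=\sigma_1^{i-1},\ 1\le i\le d).\tag{5.2}$$
*Let $0<\theta\le10^{-6}\min\{1,d/(\gamma^2N)\}$. Then there are gains, features and stationary ergodic finite-state Markov chains $\mathbf P_\sigma$ which satisfy* (M$_0$) *and $\mu(t)\le\theta1_{\{t\ge\gamma\}}$, and for which the following holds on average over $\sigma$. Every data-based estimate has an error of at least $\gamma$ at some date of $J$ with probability at least $\theta/4$. Every data-based rule has regret at least $\theta\gamma/4$.*

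### 5.2. Proof of Proposition 2.1

By stationarity, a run started in block $-k$ and evaluated in block $0$ has the same distribution as a run started in block $0$ and evaluated in block $k$, jointly with the gains and continuation values. It therefore suffices to bound averages along one run through the blocks $0,\dots,N-1$.

Let $u$ be the forecasts in the definition of covering. Compute stakes $s_j$, gains $G_j$ and payoffs $r$ from $u$ and $\delta$ by the formulas used for an advisor. On each path they agree with those of an advisor of prior weight at least $e^{-K}$. So (5.1) gives
$$\delta\operatorname{Av}\mathbf Er-\delta^2\operatorname{Av}\mathbf Er^2\le K/N.\tag{5.3}$$
The stakes $s_j$ depend only on $u$ and $\tilde q$ up to date $j$. They are therefore adapted, although the identity of that advisor need not be.

*The estimates.* Fix a block. If $s_j>0$, then $u_j>\tilde q_j+5\delta$. By Lemmas 2.1 and 2.2,
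$$\mathbf E\{G_j\mid\mathcal G_j\}\ge q_j-2\delta\ge u_j-3\delta\ge\tilde q_j+2\delta .$$
If $s_j<0$, then $u_j<\tilde q_j-5\delta$. The variable $\bar G_j$ is an average, with $\mathcal G_j$-measurable weights, of gains of stopping times larger than $j$. Hence Lemma 2.1 gives
$$\mathbf E\{\bar G_j\mid\mathcal G_j\}\le q_j\le u_j+\delta\le\tilde q_j-4\delta .$$
Put $S=\sum_{j\in J}|s_j|\le1$. By (2.3) we have $\mathbf Er\ge2\delta\,\mathbf ES$ and $r^2\le S^2\le S$. Thus (5.3) yields
$$\operatorname{Av}\mathbf ES\le\frac{K}{\delta^2N}.$$

If $|\tilde q_j-q_j|>7\delta$ at some date of the block, then $|u_j-\tilde q_j|>6\delta$. The whole remaining budget is then staked, so $S=1$. It follows that the expected fraction of the $N$ runs which have an error larger than $7\delta$ somewhere in block $0$ is at most $K/(\delta^2N)$. The median can have such an error only if this fraction is at least $1/2$. Markov's inequality gives the first assertion.

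*The stopping rule.* Write $\mu=\mu(2\delta)$ and $\Delta=V^*-\mathbf Eg_{\hat\tau}$. In each block let $\tau^u=\tau_{-1}(u,\delta)$, and let $\tilde\tau$ be the rule of an advisor drawn with probabilities $\lambda_a$. Then $\Delta=\operatorname{Av}\mathbf E\ell_{-1}(\tilde\tau)$.

Since $u_j-\delta\le q_j$, we have $\tau^u\le\tau^*$. If $\tau^u<\tau^*$, then $\tau^u\in J$ and $0<q_{\tau^u}-g_{\tau^u}\le2\delta$. Therefore
$$\mathbf P\{\tau^u\ne\tau^*\}\le\mu,\qquad\mathbf E\ell_{-1}(\tau^u)\le2\delta\mu .$$
If $\tilde\tau\ne\tau^*$, then the date $j=\min(\tilde\tau,\tau^*)$ belongs to $J$, because the two rules act alike outside $J$. At this date $\ell_{-1}(\tilde\tau)\ge|q_j-g_j|$. By Markov's inequality,
$$\mathbf P\{\tilde\tau\ne\tau^*\}\le\mu+\frac{\mathbf E\ell_{-1}(\tilde\tau)}{2\delta}.$$
By (2.4), $\mathbf Er^2\le\mathbf E|r|\le\mathbf P\{\tilde\tau\ne\tau^u\}$. Altogether,
$$\operatorname{Av}\mathbf Er\ge\Delta-2\delta\mu,\qquad\operatorname{Av}\mathbf Er^2\le2\mu+\frac\Delta{2\delta}.$$
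Now (5.3) gives $\delta\Delta/2-4\delta^2\mu\le K/N$, which is the second assertion. $\square$

### 5.3. Proofs of Theorem 3.1 and Corollary 3.1

(a) Give the advisors of Lemma 5.1 equal prior weights and the accuracy parameter $6\delta$. Under (M$_\delta$) they cover the process at level $(6\delta,K)$. Apply Proposition 2.1 with $\mu\le1$.

(b) We may assume $d(\delta)\ge1$. Take a shattered $\delta$-tree of depth $d(\delta)$, or of finite depth at least $\delta^2N\log_2(1/\delta)$ if $d(\delta)=\infty$. Order its branches so that $y_v^1>y_v^0$. Give the node $v$ the colour $i\ge0$ for which
$$2^i\cdot4\delta\le y_v^1-y_v^0<2^i\cdot8\delta .$$
At most $\log_2(1/\delta)$ colours occur. Lemma 5.2 gives a shattered subtree of a single colour $i$ whose depth $d$ is at least the original depth divided by $\log_2(1/\delta)$.

Apply the map $y\mapsto\frac12+2^{-i-1}(y-\frac12)$ to its labels and to the functions $f_\sigma$. The new functions belong to $\mathcal F$. The new labels lie in $[1/4,3/4]$, the two labels at a node differ by an amount in $[2\delta,4\delta)$, and each function is within $\delta/2$ of the labels along its branch. If $h_v$ is the midpoint of the new labels, then (5.2) holds with $\gamma=\delta/2$. Lemma 5.3 completes the proof.

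For the upper bound in the corollary, use (a) with $\delta=\delta_2$. The regret is at most $\varepsilon$ as soon as
$$N\ge64\,d(\delta_2)\,\varepsilon^{-2}\ln(1+96NL/\varepsilon),$$
and solving for $N$ gives the stated bound. For the lower bound, use (b) with $\delta=\delta_1$. If $N\le d(\delta_1)/(\delta_1^2\log_2(1/\delta_1))$, then the regret is at least $10^{-6}\delta_1/8>\varepsilon$. Finally, halving shows that $d(\delta/2)\ge d(\delta)$. So if $d$ is infinite at one scale, it is infinite at arbitrarily small scales, and the equivalence follows. $\square$

### 5.4. Proof of Theorem 3.2

Put $\rho=D/p$. By the entropy bound of Kolmogorov and Tikhomirov [23], the $(p,C)$-smooth functions with values in $[0,1]$ have $\delta$-nets in the supremum norm with at most $\exp(c\,\delta^{-\rho})$ elements, for $0<\delta\le1/2$.

Enumerate the rational pairs $(p,C)$. For the $k$th pair, every $i\ge1$ and every element $f$ of such a $2^{-i}$-net, introduce an advisor with forecasts $f(\xi_j)$ and accuracy parameter $2^{-i}$. The advisors belonging to $(k,i)$ share the prior weight $1/(2k(k+1)i(i+1))$ equally. The remaining weight $1/2$ is assigned in part (c).

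(a) For every $\delta=2^{-i}$, the advisors cover the process at level $(\delta,c\,\delta^{-\rho})$, with a new constant $c$. Proposition 2.1 with $t/14<\delta\le t/7$ gives (3.1). Integrating (3.1) against $2t\,dt$ gives (3.2). The regret is at most
$$8c_0\delta(2\delta)^\alpha+2c\,\delta^{-1-\rho}/N,$$
and choosing $\delta$ of order $N^{-1/(2+\alpha+\rho)}$ gives (3.3).

(b) Let $\psi$ be infinitely differentiable with compact support in $(-1/2,1/2)^D$, and let $0\le\psi\le1=\psi(0)$. For a sufficiently small constant $c_1>0$ and $\gamma\le\min(c_1,1/4)$, put $\eta=(\gamma/c_1)^{1/p}$. Choose $d=\lfloor1/\eta\rfloor^D$ disjoint open cubes of side $\eta$ in $[0,1]^D$, with centres $z_1,\dots,z_d$. Then $d\ge c_2\gamma^{-\rho}$ for a constant $c_2>0$, and the functions
$$f_\sigma(x)=\frac12+\gamma\sum_{i=1}^d(2\sigma_i-1)\,\psi\Big(\frac{x-z_i}\eta\Big)$$
are $(p,C)$-smooth. They satisfy (5.2) with $h_v=1/2$ and $x_v=z_i$ for all words $v$ of length $i-1$.

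Apply Lemma 5.3. For (3.1), take $\gamma=2t$ and the largest admissible $\theta$. For (3.2), take $\gamma$ to be a small multiple of $N^{-1/(2+\rho)}$, so that a constant $\theta$ is admissible. For (3.3), take $\gamma$ to be a small multiple of $N^{-1/(2+\alpha+\rho)}$ and $\theta=c_3\gamma^\alpha$. If $c_3\le c_0$ is small enough, this $\theta$ is admissible and the margin condition holds. The regret is then at least $c_3\gamma^{1+\alpha}/4$.

(c) Fix increasing finite partitions which generate the Borel sets of the state space. Add all advisors whose forecast is a rational-valued function of the date and of the cells of the last $k$ observations in the $k$th partition, for some $k$. They forecast $0$ until $k$ observations are available. Combine each with every accuracy parameter $2^{-i}$, and distribute the remaining prior weight over this countable set.

Fix $\delta=2^{-i}$. By martingale convergence, one of these advisors $a$ has $\delta_a=\delta$ and satisfies
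$$\mathbf P\Big\{\max_{j\in J}|u_j^a-q_j|>\delta\Big\}\le\delta$$
in all blocks except the first $k$. Replacing $u_j^a$ by $q_j$ wherever they differ by more than $\delta$ changes its rule with probability at most $\delta$. By Lemma 2.2, its regret in these blocks is therefore at most $3\delta$. From (5.1) and $r_a^2\le1$ we obtain
$$V^*-\mathbf Eg_{\hat\tau}\le4\delta+\frac kN+\frac{\ln(1/\pi_a)}{\delta N}.$$
Let $n\to\infty$ and then $\delta\to0$. $\square$

Corollary 3.2 follows from (3.3) with $\alpha=0$. For irrational $p$ or $C$, add the pair $(p,C)$ to the enumeration.

### 5.5. Proof of Lemma 5.3

*The chains.* Put $m=\lceil16N/d\rceil$. Let $U_0$ be uniform on $\{0,\dots,dmL-1\}$, and let $U_t=U_0+t$ modulo $dmL$. Time $t$ has *level* $i$ if $(i-1)mL\le U_t<imL$, and then we put $v_t=\sigma_1^{i-1}$. It is a *trial* if $L$ divides $U_t$. Thus one cycle contains $m$ trials of each level.

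Independently at each trial $t$, let $A_t=1$ with probability $\theta$. If $A_t=1$, let $Y_{t+1}$ be Bernoulli with mean $f_\sigma(x_{v_t})$. All other values of $A$ and $Y$ are zero. Then
$$Z_t=(U_t,v_t,A_t,Y_t)$$
is a stationary finite-state Markov chain. It is irreducible on its support, and hence ergodic.

Let $T\in\{0,\dots,L-1\}$ be the first trial at or after time $0$. If $A_T=1$, put
$$\xi_T=x_{v_T},\qquad g_T=h_{v_T},\qquad g_{T+1}=Y_{T+1}.$$
All other gains are zero, and all other features are undefined. These definitions do not depend on $\sigma$. On $\{A_T=1\}$ we have $J=\{T\}$ and $q_T=f_\sigma(\xi_T)$, and otherwise $J$ is empty. So (M$_0$) holds, and (5.2) gives $\mu(t)\le\theta1_{\{t\ge\gamma\}}$.

*Reduction to guessing a bit.* Let $i$ be the level of $T$. Replacing a rule $\tau$ by $\max(\tau,T)$ does not decrease its gain, so we assume $\tau\ge T$. On $\{A_T=1\}$, a rule gives the guess $1_{\{\tau>T\}}$ for $\sigma_i$, and an estimate gives the guess $1_{\{\hat q_T>g_T\}}$. By (5.2), a wrong guess implies $\ell_{-1}(\tau)\ge\gamma$ in the first case and $|\hat q_T-q_T|\ge\gamma$ in the second.

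Let $\sigma$ be uniformly distributed. It remains to show that any guess based on $Z_{-n}^T$ and independent randomization satisfies
$$\mathbf P\{A_T=1\text{ and the guess is wrong}\}\ge\theta/4.\tag{5.4}$$

*An information bound.* Let $W_k$ be the list of the pairs $(A_t,Y_{t+1})$ at the $m$ trials of level $k$ in one cycle. Let $e_i\le1/2$ be the smallest error probability for guessing $\sigma_i$ from $(\sigma_1^{i-1},W_1^i)$, and put
$$I_i=I(\sigma_i;W_1^i\mid\sigma_1^{i-1}),$$
with natural logarithms. Fano's and Pinsker's inequalities give $e_i\ge\frac12-\sqrt{I_i/2}$. By the chain rule,
$$\sum_{i=1}^dI_i=\sum_{k=1}^d\sum_{i=k}^dI(\sigma_i;W_k\mid\sigma_1^{i-1},W_1^{k-1})=\sum_{k=1}^dI(\sigma_k^d;W_k\mid\sigma_1^{k-1},W_1^{k-1}).$$

Given $\sigma$, the lists $W_k$ are independent. The $k$th term on the right is therefore at most the mean Kullback–Leibler divergence between the law of $W_k$ given $\sigma$ and any law depending only on $v=\sigma_1^{k-1}$. Choose the law in which $f_\sigma(x_v)$ is replaced by $h_v$. The divergence of a Bernoulli law with mean $y$ from one with mean $h$ is at most $(y-h)^2/(h(1-h))$. So each term is at most
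$$m\theta\cdot\tfrac{16}3(5\gamma)^2\le134\,m\theta\gamma^2 .$$
Since $m\le\max(1,32N/d)$, the assumption on $\theta$ gives $m\theta\gamma^2\le32\cdot10^{-6}$. By Jensen's inequality,
$$\frac1d\sum_{i=1}^de_i\ge\frac12-\sqrt{67\,m\theta\gamma^2}\ge\frac38.\tag{5.5}$$

*Conclusion.* Condition on $U_0$, and suppose that $U_T\ge n+L$. Then the window $Z_{-n}^T$ lies within the current cycle. It is determined by $\sigma_1^{i-1}$, the earlier trials of this cycle, and $A_T$. The variable $A_T$ is independent of $\sigma$ and of those trials. Hence the conditional probability of the event in (5.4) is at least $\theta e_i$.

The position $U_T$ is uniform over the $dm\ge16N$ trials of a cycle. Since $n<2NL$, at most $n/L+2\le4N$ of them have position less than $n+L$. These form at most a quarter of all trials. Using $e_i\le1/2$ and (5.5), we conclude that the probability in (5.4) is at least
$$\theta\Big(\frac38-\frac14\cdot\frac12\Big)=\frac\theta4 .\qquad\square$$

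## Appendix: Proofs of Lemmas 5.1 and 5.2

*Proof of Lemma 5.1.* For $\mathcal H\subseteq\mathcal F$, let $\dim\mathcal H$ be the largest depth of a $\delta$-tree shattered by $\mathcal H$, with $\dim\emptyset=-1$. Choose a set $\Gamma\subset[0,1]$ of at most $1/\delta$ points such that every point of $[0,1]$ is within $\delta$ of $\Gamma$. Put
$$\mathcal H(x,y)=\{f\in\mathcal H:|f(x)-y|\le\delta\}.$$
Let $y(\mathcal H,x)$ be the smallest $y\in\Gamma$ which maximizes $\dim\mathcal H(x,y)$.

The $N$ blocks contain at most $NL$ dates with a feature. An advisor is specified by a list of at most $d(\delta)$ *corrections*, each consisting of one of the $NL$ possible dates and a value in $\Gamma$. There are at most $(1+NL/\delta)^{d(\delta)}$ such lists. The advisor starts with $\mathcal H=\mathcal F$. At a date with feature $x$ and no correction, it forecasts $y(\mathcal H,x)$. At a correction with value $y'$, it forecasts $y'$ and replaces $\mathcal H$ by $\mathcal H(x,y')$. The condition that such a class has dimension at least $k$ is analytic in the features. So the forecasts are universally measurable, which suffices after completion.

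Given $f\in\mathcal F$, run the same scheme, making a correction exactly when $|y(\mathcal H,x)-f(x)|>5\delta$. As its value take a point $y'\in\Gamma$ nearest to $f(x)$. The resulting forecasts are adapted and within $5\delta$ of $f$, and $f$ always remains in $\mathcal H$.

At a correction we have $|y'-y(\mathcal H,x)|>4\delta$. Suppose that $\dim\mathcal H(x,y')=\dim\mathcal H$. By maximality, $\mathcal H(x,y(\mathcal H,x))$ then has the same dimension. Joining two shattered trees of this depth at a root $x$ gives a deeper tree shattered by $\mathcal H$, which is impossible. So every correction lowers the dimension, and there are at most $d(\delta)$ corrections. The forecasts are therefore those of one of the advisors. $\square$

*Proof of Lemma 5.2.* We show that, for $d_1,\dots,d_m\ge1$, a tree with $1+\sum_i(d_i-1)$ levels contains a subtree of colour $i$ and depth $d_i$ for some $i$. The lemma is the case $d_i=\lceil d/m\rceil$.

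We use induction on the number of levels. Let the root have colour $i$. If $d_i=1$, we are done. Otherwise apply the induction hypothesis, with $d_i$ replaced by $d_i-1$, to the branches of both children. If one of them contains a subtree of a colour $k\ne i$ and depth $d_k$, we are done. If not, both contain a subtree of colour $i$ and depth $d_i-1$, and we attach these to the root. $\square$
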